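\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Irr}{Irr}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fit}{\mathbf{F}}
\newcommand{\Cen}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\numberwithin{equation}{section}

\title{A Short Proof of Gluck's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{Primary 20C15; Secondary 20B15, 20D10, 20E45}
\keywords{Gluck's conjecture, character degrees, Fitting subgroup,
conjugacy classes, solvable linear groups}

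\begin{abstract}
Let $k(H)$ be the number of conjugacy classes of a finite group $H$. We show
that every finite faithful completely reducible module for a nontrivial
solvable group $H$ contains a vector $v$ with
$|H:H_v|\ge\frac32k(H_v)$. It follows that $|G:\Fit(G)|\le\frac23b(G)^2$ for
every finite solvable group $G$ that is not nilpotent, where $b(G)$ is the
largest irreducible character degree. This gives a new proof of Gluck's
conjecture, which was recently settled by Zhang. The argument is a single
induction. It needs no computer calculation and no classification of linear
groups without regular orbits.
\end{abstract}

\maketitle

\section{Introduction}

Write $\Fit(G)$ for the Fitting subgroup of a finite group $G$, and $b(G)$ for
the greatest degree of its irreducible complex characters. The following
conjecture goes back to 1985~\cite{Glu85}.

\begin{conjecture}[Gluck]\label{conj:gluck}
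Every finite solvable group $G$ satisfies $|G:\Fit(G)|\le b(G)^2$.
\end{conjecture}

The conjecture was proved by Zhang~\cite{Zha26} in 2026. That proof uses the
Holt--Yang classification of solvable quasi-primitive linear groups without
a regular orbit~\cite{HY23}, a correction to the classification, and four
computer calculations, one of which examines $411$ matrix groups. We give a
short proof that can be checked by hand. It also yields the best possible
constant for groups that are not nilpotent.

\begin{theorem}\label{thm:main}
Conjecture~\ref{conj:gluck} holds. Moreover, if $G$ is a finite solvable group
that is not nilpotent, then $|G:\Fit(G)|\le\frac23\,b(G)^2$.
\end{theorem}

Equality holds for $G=S_4$. Before~\cite{Zha26}, the conjecture was known for
groups of odd order~\cite{Esp91}, and more generally for solvable groups
whose Sylow $2$-subgroups are abelian~\cite{DJ07}. It was also known when $3$
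does not divide $|G|$~\cite{Yan11}, when $|\Fit(G)|$ is prime to
$6$~\cite{CHMN15}, and when $S_4$ is not a section of $G$~\cite{MBE19}. For
arbitrary solvable groups, Gluck obtained the exponent $13/2$ in place of $2$.
Moret\'o and Wolf~\cite{MW04} lowered it to $3$, and Yang~\cite{Yan20} to
about $2.6$.

Gluck's method looks for an orbit of length at least $|H|^{1/2}$ in a faithful
completely reducible $H$-module, and he observed that $\GL(2,2)\wr S_4$ has no
such orbit on $\F_2^8$. Zhang overcame this by using the characters of the
stabiliser as well. The main step of~\cite{Zha26} finds a vector $v$ such that
no nilpotent subgroup of $H_v$ has order greater than $|H:H_v|$. We keep the
idea of comparing the orbit length with an invariant of the stabiliser, and we
use the analogues of Zhang's inequalities for direct sums and for coordinate
chains \cite[Lemma~2.3 and Theorem~3.1]{Zha26}. Our invariant, however, is the
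number of conjugacy classes. We neither use nor reprove the results
of~\cite{Zha26} on nilpotent subgroups. Class numbers were brought to bear on
the conjecture by Cossey, Halasi, Mar\'oti and Nguyen~\cite{CHMN15}, who used
them to handle one primitive linear group of order $1152$.

\medskip\noindent{\it Notation and terminology.} Groups and modules are
finite, and actions are on the right. A completely reducible module is a
direct sum of irreducible modules, possibly of different characteristics. An
irreducible module is \emph{quasi-primitive} if its restriction to every
normal subgroup is homogeneous. For a group $K$, let $k(K)$ be the number of
its conjugacy classes. Then $c(K)=|K|\,k(K)$ is the number of ordered pairs of
commuting elements of $K$. If $H$ acts on a set and $x$ is a point or a
subset, with stabiliser $H_x$, put
$$
 \kappa_H(x)=\frac{|H:H_x|}{k(H_x)}=\frac{|H|}{c(H_x)}.
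$$

\begin{definition}
A faithful completely reducible $H$-module $V$ is \emph{exceptional} if the
action of $H$ on $[V,H]$ is the natural action of $\GL(2,2)$ on $\F_2^2$ or of
$\GL(2,2)\wr C_2$ on $\F_2^2\oplus\F_2^2$.
\end{definition}

In these two actions, a vector $v$ that is nonzero in each copy of $\F_2^2$
has stabiliser $C_2$ or $D_8$, so $\kappa_H(v)$ is $3/2$ or $9/5$
respectively. Theorem~\ref{thm:main} is a consequence of the following result.

\begin{theorem}\label{thm:orbit}
Let $H\ne1$ be a solvable group and let $V$ be a faithful completely reducible
$H$-module. Then $\kappa_H(v)\ge3/2$ for some $v\in V$. If $V$ is not
exceptional, then $\kappa_H(v)\ge2$ for some $v\in V$.
\end{theorem}

Two features make the proof short. First, the constant $2$ passes through the
induction: a solvable permutation group of degree $d$ has at most $2^{d-1}$
classes, so a factor $2$ from each of $d$ summands pays for the group that
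permutes them. Secondly, the induction hypothesis also applies to the linear
groups found inside a primitive affine group and inside the normaliser of an
extraspecial group. In each case it supplies a vector $u$ with large ratio,
and we construct a subset or a vector whose stabiliser has only a short orbit
on $u$. This replaces the theory of regular orbits.

\medskip\noindent{\it Organisation of the paper.} In
Section~\ref{sec:reduction} we deduce Theorem~\ref{thm:main} from
Theorem~\ref{thm:orbit}, and show that a minimal counterexample to the latter
is irreducible. Section~\ref{sec:perm} constructs the subsets that we need in
primitive permutation groups. Sections~\ref{sec:primitive}
and~\ref{sec:imprimitive} treat quasi-primitive and imprimitive modules, and
Section~\ref{sec:end} assembles the proof.

\section{Reduction to irreducible modules}\label{sec:reduction}

Besides textbook material, we quote two results on class numbers. The first
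is due to Gallagher~\cite{Gal70}; see also \cite[Lemmas~2.1 and~2.2]{GM15}.

\begin{lemma}\label{lem:gallagher}
Let $L\le K$ and $N\trianglelefteq K$.
\begin{enumerate}
\item $k(K)\le|K:L|\,k(L)$. Hence $c(L)\le c(K)\le|K:L|^2c(L)$.
\item $k(K)\le k(N)k(K/N)$. Hence $c(K)\le c(N)c(K/N)$.
\item $k(K)\le\sum_\theta k(K_\theta/N)$, where $\theta$ runs over
representatives of the $K$-orbits on $\Irr(N)$.
\end{enumerate}
\end{lemma}

\begin{theorem}[Kov\'acs and Robinson~\cite{KR93}]\label{thm:KR}
A solvable subgroup of $S_d$, where $d\ge3$, has at most $3^{(d-1)/2}$
conjugacy classes.
\end{theorem}

If $N\trianglelefteq H$, then Lemma~\ref{lem:gallagher}(2), applied to $H_x$,
gives
\begin{equation}\label{eq:split}
 \kappa_H(x)\ \ge\ \kappa_N(x)\,\frac{|H/N|}{c(H_xN/N)}.
\end{equation}
If $H_xN/N$ fixes a point $y$ in some action of $H/N$, then the last fraction
is at least $\kappa_{H/N}(y)$.

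\begin{lemma}\label{lem:reduction}
Theorem~\ref{thm:orbit} implies Theorem~\ref{thm:main}.
\end{lemma}

\begin{proof}
The conjecture is trivial for nilpotent groups, so let $G$ be solvable and not
nilpotent. Factoring out $\Phi(G)$ preserves $|G:\Fit(G)|$ and does not
increase $b(G)$, so assume that $\Phi(G)=1$. By Gasch\"utz's theorem
\cite[III.4.2, 4.4, 4.5]{Hup67}, $F=\Fit(G)$ is abelian, has a complement
$H\ne1$, and is a faithful completely reducible $H$-module. The dual module
$\Irr(F)$ is also faithful and completely reducible. Choose
$\lambda\in\Irr(F)$ with $\kappa_H(\lambda)\ge3/2$.

The linear character $\lambda$ extends to its inertia group $FH_\lambda$, so
$b(G)\ge|H:H_\lambda|\,b(H_\lambda)$ by
\cite[Theorem~6.11 and Corollary~6.17]{Isa76}. The squares of the
$k(H_\lambda)$ character degrees of $H_\lambda$ sum to $|H_\lambda|$.
Therefore
\begin{equation*}
 b(G)^2\ge|H:H_\lambda|^2\,\frac{|H_\lambda|}{k(H_\lambda)}
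 =\kappa_H(\lambda)\,|H|\ge\tfrac32\,|G:F|.\qedhere
\end{equation*}
\end{proof}

\emph{From now on, $(H,V)$ is a counterexample to Theorem~\ref{thm:orbit},
with $|H|$ minimal and, subject to this, $|V|$ minimal.} Thus $V$ is not
exceptional, and $\kappa_H(v)<2$ for all $v\in V$. The vectors provided by
Theorem~\ref{thm:orbit} for smaller groups are nonzero, because
$\kappa_L(0)=1/k(L)$. By Clifford's theorem, $V$ is completely reducible for
every subnormal subgroup of $H$.

\begin{lemma}\label{lem:irreducible}
The module $V$ is irreducible.
\end{lemma}

\begin{proof}
Minimality of $|V|$ gives $\Cen_V(H)=0$. Suppose that $V=W\oplus W'$ with
nonzero submodules $W$ and $W'$, and let $N=\Cen_H(W)$, so that $N<H$. If
$N\ne1$, apply induction to $H/N$ on $W$ and to $N$ on $W'$.
By~\eqref{eq:split}, the resulting vectors satisfy
$\kappa_H(w+w')\ge\kappa_{H/N}(w)\kappa_N(w')\ge9/4$, a contradiction.

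Hence $W$ is faithful, and similarly so is $W'$. By minimality, $W$ is
exceptional. Choose $w\in W$ with $H_w\cong C_2$ or $D_8$, and choose
$w'\in W'$ not fixed by $H_w$. Then $|H_{w+w'}|$ is at most $1$ or $4$, so
$\kappa_H(w+w')$ is at least $6$ or $72/16$ respectively. This is again a
contradiction.
\end{proof}

Let $p$ be the characteristic of $V$.

\section{Subsets in solvable primitive permutation groups}\label{sec:perm}

Let $Q$ be a solvable primitive permutation group on a set $\Omega$ of size
$d>1$. Identify $\Omega$ with a vector space over a prime field $\F_\ell$, so
that $Q$ is the semidirect product of the group of translations with an
irreducible group $Q_0\le\GL(\Omega)$.

\begin{lemma}\label{lem:affine}
Let $u\in\Omega$, and let $R\subseteq\Omega$ have size prime to $\ell$. Let
$x\in\Omega$ be the solution of $\sum_{y\in R}(x-y)=u$, and put
$S=R\cup\{x\}$. Then
$$\kappa_Q(S)\ge\frac{d\,\kappa_{Q_0}(u)}{|S|^2}.$$
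\end{lemma}

\begin{proof}
Whether or not $x\in R$, we have $\sum_{y\in S}(x-y)=u$. So if an element of
$Q_S$ fixes $x$, then its linear part fixes $u$. Hence $(Q_S)_x$ embeds in
$(Q_0)_u$. Since $|Q_S:(Q_S)_x|\le|S|$, Lemma~\ref{lem:gallagher}(1) gives
$c(Q_S)\le|S|^2c((Q_0)_u)$. Finally, $|Q|=d|Q_0|$.
\end{proof}

\begin{proposition}\label{prop:subset}
Suppose that $|Q|\le|H|$.
\begin{enumerate}
\item If $R$ is a nonempty proper subset of $\Omega$, then some
$S\supseteq R$ satisfies $(3/2)^{|R|}\kappa_Q(S)\ge2$.
\item If $d\ge8$, then some subset $S$ of size $2$ satisfies
$\kappa_Q(S)\ge2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) If $Q_0=1$, then $d$ is prime and $\kappa_Q(R)=d$. The other groups with
$d\le4$ are $S_3$, $A_4$ and $S_4$. For these, $\kappa_Q(R)$ is $4/3$, $3/2$
or $3$. In all these cases take $S=R$.

Now let $d\ge5$ and $Q_0\ne1$. Put $r=|R|$, and choose $u$ by applying
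Theorem~\ref{thm:orbit} to $Q_0$ on $\Omega$. If $d$ is prime, then
$d\,\kappa_{Q_0}(u)\ge10$ and $\ell\nmid r$, so Lemma~\ref{lem:affine} gives
$S\supseteq R$ with $\kappa_Q(S)\ge10/(r+1)^2$. If $d$ is not prime, then
$d\,\kappa_{Q_0}(u)\ge16$, since modules of order $8$ or $9$ are not
exceptional and otherwise $d\ge16$. After adding a point to $R$ if
$\ell\mid r$, we obtain $S\supseteq R$ with $\kappa_Q(S)\ge16/(r+2)^2$. It
remains to observe that
$$
 (r+1)^2\le5\,(3/2)^r\qquad\text{and}\qquad(r+2)^2\le8\,(3/2)^r.
$$
These are checked directly for $r\le4$, and from then on the left sides grow
by a factor less than $3/2$ at each step.

(2) There is $u\ne0$ with $\kappa_{Q_0}(u)\ge1$, trivially if $Q_0=1$ and by
induction otherwise. Apply Lemma~\ref{lem:affine} with $R=\{0\}$.
\end{proof}

\section{Quasi-primitive linear groups}\label{sec:primitive}

Throughout this section we assume that $V$ is quasi-primitive. Every abelian
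normal subgroup of $H$ then generates a field of endomorphisms of $V$, and so
is cyclic. The next lemma is standard (compare
\cite[Corollary~1.10]{MW93}); we include a proof of the form that we use.

\begin{lemma}\label{lem:structure}
One of the following holds.
\begin{enumerate}
\item $H$ has a cyclic normal subgroup $A$ with $\Cen_H(A)=A$.
\item $H$ has a normal extraspecial $\ell$-subgroup $E$, of exponent $\ell$
if $\ell$ is odd, such that $E/\Z(E)$ is a chief factor of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be a maximal abelian normal subgroup, and suppose that
$\Cen_H(A)\ne A$. Choose $E\trianglelefteq H$ minimal subject to
$E\le\Cen_H(A)$ and $E\not\le A$. Then $U=E/(E\cap A)$ is a chief factor, say
of exponent $\ell$, and $E$ is a nonabelian $\ell$-group. Hence
$\Z(E)=E\cap A$ is cyclic and $|E'|=\ell$. We must show that $\Z(E)=E'$. If
$\ell$ is odd, the elements of order dividing $\ell$ form a noncyclic
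characteristic subgroup of $E$. By minimality this is $E$, and we are done.

Let $\ell=2$. The group $O^2(H)$ centralises $\Z(E)$ but not $U$, so
$E=[E,O^2(H)]$. As $O^2(H)$ centralises the squares in $E$, it follows that
$E/E'$ is elementary abelian. In particular $|\Z(E):E'|\le2$. An element of
$\Cen_H(U)$ maps $x\in E$ to $xz$ with $z\in\Z(E)$, and it fixes $x^2\in E'$.
Thus $z^2=1$, so $z\in E'$. Hence $H/\Cen_H(U)$ acts on $E/E'$. This group has
a normal subgroup $O\ne1$ of odd order, and $[E/E',O]=E/E'$ by minimality. By
coprime action, $O$ has no nontrivial fixed point on $E/E'$. Therefore
$\Z(E)=E'$.
\end{proof}

\subsection{The metacyclic case}

\begin{proposition}\label{prop:metacyclic}
Case \textup{(1)} of Lemma~\ref{lem:structure} does not occur.
\end{proposition}

\begin{proof}
Suppose that it does. Then $H$ acts semilinearly on $V$ over the field
$\F=\F_p[A]$, and $H/A$ embeds in the Galois group of $\F$. Put $h=|H:A|$, and
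note that $h\le|{\rm Aut}(A)|<|A|$. For $v\ne0$ we have $H_v\cap A=1$. So
$H_v$ is cyclic of order dividing $h$, and $\kappa_H(v)=|A|h/|H_v|^2$. If
$|H_v|<h$, this is at least $4|A|/h>4$. Hence $|H_v|=h$ for every $v\ne0$, and
$|A|<2h$. In particular $h\ge2$.

Fix a coset $gA$ that generates $H/A$. Every nonzero vector is fixed by an
element of $gA$. Such an element induces an automorphism of order $h$ on $\F$.
Among its fixed vectors, independence over the fixed field implies
independence over $\F$, so it fixes at most $q=|V|^{1/h}$ vectors. Here $q$ is
an integer, and $q\ge2$. Thus
$$
 2h>|A|\ge\frac{q^h-1}{q-1}=1+q+\dots+q^{h-1}.
$$
This forces $q=h=2$. But then $|V|=4$ and $H=\GL(2,2)$, so $V$ is exceptional.
\end{proof}

\subsection{The extraspecial case}

Let $E$ be as in Lemma~\ref{lem:structure}(2). Put $Z=\Z(E)$ and $U=E/Z$, with
$|U|=\ell^{2m}$. Write $U$ additively, and let $\hat t\in E$ denote a preimage
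of $t\in U$. Commutation defines a nondegenerate alternating form on $U$. If
$\ell=2$, squaring defines an $H$-invariant quadratic form, with $t$ singular
when $\hat t^{\,2}=1$. In this case we say that a nondegenerate subspace of
dimension $2n$ has \emph{type} $(2n)^+$ or $(2n)^-$ according to the sign of
its quadratic form. A \emph{plane} is a subspace of dimension $2$.

Let $\F$ be the field $\F_p[Z]$, so that $\F=\F_p$ when $\ell=2$. For a
nondegenerate subspace $T\le U$ of dimension $2n$, the preimage of $T$ in $E$
has a unique irreducible module $V_T$ over $\F$ on which $Z\le\F^\times$ acts
by scalar multiplication. It is absolutely irreducible of dimension $\ell^n$,
and $V_U=V_T\otimes V_{T^\perp}$. For $0\ne a\in V_T$, define
$$
 T(a)=\{t\in T: a\hat t\in\F a\},
$$
and call $a$ \emph{free} if $T(a)=0$. For nonzero $a_1\in V_T$ and
$a_2\in V_{T^\perp}$ we have
\begin{equation}\label{eq:tensor}
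 U(a_1\otimes a_2)=T(a_1)\oplus T^\perp(a_2).
\end{equation}
If $T$ is a plane and $a$ is an eigenvector of $\hat t$, where
$0\ne t\in T$, then $T(a)=\langle t\rangle$ by irreducibility.

\begin{lemma}\label{lem:free}
The module $V_T$ contains a free vector, except possibly when $\ell=2$ and
either $p=5$ and $\dim T=2$, or $p=3$ and $T$ has type $2^+$ or $4^-$. If
$p=3$ and $T$ has type $4^-$, then there is a vector $a$ with $|T(a)|=2$.
\end{lemma}

\begin{proof}
Let $\ell$ be odd. By~\eqref{eq:tensor} we may assume that $T$ is a plane.
Given $0\ne t\in T$, choose a basis $e_0,\dots,e_{\ell-1}$ of eigenvectors of
$\hat t$. Their eigenvalues are distinct, and each element of
$T\setminus\langle t\rangle$ permutes the lines $\F e_j$ in an $\ell$-cycle.
Hence $e_0+e_1$ is free.

Let $\ell=2$. If $T$ is a plane, each of its three nonzero elements fixes at
most two of the $p+1$ lines of $V_T$. It fixes none if $p=3$ and $T$ has type
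$2^-$. By~\eqref{eq:tensor}, this settles the case $p\ge7$, and the types
$2^-$ and $4^+=2^-\perp2^-$ for $p=3$. It also gives the last assertion: write
$4^-=2^+\perp2^-$, and take an eigenvector in the first factor.

If $p=5$ and $\dim T=4$, choose a totally isotropic plane $L\le T$. Its
preimage in $E$ is abelian of exponent dividing $4$. So $V_T$ is the sum of
four eigenlines for this preimage, with distinct characters, and $T/L$
permutes them regularly. A sum of nonzero vectors from exactly three of these
lines is free.

Finally, let $\dim T=2n\ge6$. For $t\ne0$, the element $\hat t$ has either no
eigenspace in $V_T$, or two, each of size $|V_T|^{1/2}=p^{2^{n-1}}$. These
eigenspaces cannot cover $V_T$ if $2\cdot4^n<p^{2^{n-1}}$, which holds unless
$p=n=3$. In that case only singular $t$ contribute. There are at most $35$ of
them, and $70<3^4$.
\end{proof}

\begin{proposition}\label{prop:extraspecial}
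Case \textup{(2)} of Lemma~\ref{lem:structure} does not occur.
\end{proposition}

\begin{proof}
Let $C=\Cen_H(E)$. As an $EC$-module, $V=V_U\otimes_\F M$, where $E$ acts on
the first factor and $C$ acts faithfully and completely reducibly on the
second. Since $1\ne Z\le\Z(C)$, the $C$-module $M$ is not exceptional. By
induction, choose $w\in M$ with $\kappa_C(w)\ge2$.

Identify $U$ with the normal subgroup $EC/C$ of $H/C$. An automorphism of $E$
that is trivial on $U$ is inner, so $X=H/EC$ acts faithfully and irreducibly
on $U$. As $|U|\ge\ell^2$, we have $X\ne1$. By induction, choose
$0\ne u\in U$ with $c(X_u)\le\frac23|X|$.

Given $0\ne a\in V_U$, put $v=a\otimes w$. Let $K$ be the image of $H_v$ in
$H/C$, and let $\overline K$ be its image in $X$. By~\eqref{eq:split},
$\kappa_H(v)\ge2|U||X|/c(K)$. We therefore obtain a contradiction if we can
choose $a$ so that
\begin{equation}\label{eq:goal}
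 c(K)\le|U|\,|X|.
\end{equation}

If $\hat tg$ fixes $v$, where $g\in C$, then $a\hat t\in\F a$. Hence
$K\cap U\le U(a)$. For a subspace $T\le U$, let $\delta(T)$ be the dimension
of the $\F$-span of $\{a\hat t:t\in T\}$, or equivalently of
$\{v\hat t:t\in T\}$. Each $h\in H_v$ is semilinear and maps $v\hat t$ to
$v\hat t^{\,h}$, so $\overline K$ preserves $\delta$. In particular it
stabilises $U(a)=\{t:\delta(\langle t\rangle)\le1\}$. Put
$$\alpha=|K\cap U|\,|u^K|.$$
By Lemma~\ref{lem:gallagher},
$c(K)\le|K\cap U|^2c(\overline K)\le\alpha^2c(X_u)$. Thus~\eqref{eq:goal}
follows from either of these conditions:
\begin{enumerate}
\item[(A)] $\alpha^2\le\frac32|U|$;
\item[(B)] $a$ is free and $k(\overline K)\le|U|$.
\end{enumerate}

\medskip\noindent\emph{Case 1: $\ell$ is odd.}
If $m\ge2$, let $P$ be a nondegenerate plane containing $u$. Take
$a=a_1\otimes a_2$, where $a_1\in V_P$ is an eigenvector of $\hat u$ and
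$a_2\in V_{P^\perp}$ is free. Then $U(a)=\langle u\rangle$, so
$\alpha\le\ell(\ell-1)$ and (A) holds.

If $m=1$, take the free vector $a=e_0+e_1$, where the $e_j$ form an eigenbasis
of $\hat u$. For $\ell=3$, (B) holds because every subgroup of $\GL(2,3)$ has
at most $8$ classes. Let $\ell\ge5$. Then $\delta(\langle u\rangle)=2$. If
$t\notin\langle u\rangle$, then each of the vectors $a\hat t^{\,i}$ involves
two of the $e_j$, and together they involve all of them. No two of these
vectors can span the rest, so $\delta(\langle t\rangle)\ge3$. Hence
$\overline K$ stabilises $\langle u\rangle$. So $\alpha\le\ell-1$ and (A)
holds.

\medskip\noindent\emph{Case 2: $\ell=2$, and either $m\le2$ or $U$ has type
$6^+$.}
Since ${\rm Sp}(2,2)\cong S_3$, ${\rm Sp}(4,2)\cong S_6$ and
${\rm O}^+(6,2)\cong S_8$, Theorem~\ref{thm:KR} bounds $k(\overline K)$ by
$3$, $15$ and $46$ for $m=1$, $2$ and $3$. So (B) holds if $V_U$ has a free
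vector.

By irreducibility, $U$ does not have type $2^+$, so Lemma~\ref{lem:free}
leaves two possibilities. If $p=5$ and $m=1$, let $a$ be an eigenvector of
$\hat u$. Then $\alpha\le2$ and (A) holds. If $p=3$ and $U$ has type $4^-$,
choose $a$ with $U(a)=\{0,s\}$ of order $2$. Here $s$ is singular, so $X_s$
embeds in a point stabiliser $S_4$ of ${\rm O}^-(4,2)\cong S_5$. Moreover
$\overline K\le X_s<X$. Hence $c(K)\le4c(X_s)\le20|X_s|\le10|X|$, which
gives~\eqref{eq:goal}.

\medskip\noindent\emph{Case 3: $\ell=2$, $m\ge3$, and $U$ does not have type
$6^+$.}
Choose a plane $P$ containing $u$, of type $2^+$ if $u$ is singular and of
type $2^-$ otherwise. We take $a=a_1\otimes a_2$ with $a_1\in V_P$ and
$a_2\in V_{P^\perp}$.

Suppose first that $a_2$ can be chosen free. If $\hat u$ has an eigenvector in
$V_P$, take it as $a_1$. Then $\alpha\le2$ and (A) holds. Otherwise $P$ has
type $2^-$ and $p\equiv3\pmod4$, so any nonzero $a_1$ is free. Then $a$ is
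free and $\delta(P)=2$. Let $P'$ be an image of $P$ under $\overline K$. As
$\delta(P')=2$, the four pairwise independent pure tensors $a\hat t$, for
$t\in P'$, span a space of dimension $2$. Suppose that some $t\in P'$ is a sum
$t_1+t_2$ of nonzero vectors $t_1\in P$ and $t_2\in P^\perp$. Then $a_i$ and
$a_i\hat t_i$ are independent for $i=1,2$. So the only pure tensors in the
span of $a$ and $a\hat t$ are the multiples of these two vectors, a
contradiction. Thus $P'\subseteq P\cup P^\perp$, whence $P'=P$ or
$P'\le P^\perp$. The images of $P$ are therefore mutually orthogonal, and there
are at most $m$ of them. So $\alpha\le3m$, and (A) holds because $6m^2\le4^m$
for $m\ge3$.

If $V_{P^\perp}$ has no free vector, then $p=3$ and $P^\perp$ has type $4^-$.
So $U$ has type $6^-$, and $u$ is singular. Let $a_1$ be an eigenvector of
$\hat u$, and choose $a_2$ with $|P^\perp(a_2)|=2$. Then $U(a)$ has order $4$
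and contains $u$. If $\alpha\le8$, then (A) holds. Otherwise $K\cap U=U(a)$,
and $K$ permutes its three nonzero elements transitively. Then $K$ is also
transitive on the nonprincipal characters of $K\cap U$, and the character with
kernel $\langle u\rangle$ has stabiliser $K_u$. By Lemma~\ref{lem:gallagher},
$k(K)\le k(\overline K)+k(\overline K_u)\le4k(\overline K_u)$. As
$|K|=12|\overline K_u|$, we obtain $c(K)\le48c(X_u)\le64|X|$. This
is~\eqref{eq:goal}.
\end{proof}

\section{Imprimitive modules}\label{sec:imprimitive}

We now assume that some normal subgroup of $H$ is not homogeneous on $V$.
Grouping its homogeneous components into maximal blocks gives a decomposition
$V=W_1\oplus\dots\oplus W_d$, with $d>1$, such that $H$ induces a primitive
group $Q=H/B$ on $\Omega=\{1,\dots,d\}$. The kernel $B$ contains the given
normal subgroup, so $B\ne1$.

Choose $R\subseteq\Omega$ minimal such that $B$ is faithful on
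$\bigoplus_{i\in R}W_i$, and number the summands so that $R=\{1,\dots,r\}$.
Define
$$
 B_0=B,\qquad B_i=\Cen_{B_{i-1}}(W_i),\qquad L_i=B_{i-1}/B_i
 \qquad(1\le i\le r).
$$
Then $B_r=1$. Each $L_i$ is faithful and completely reducible on $W_i$, and is
nontrivial by the minimality of $R$. Let $v=\sum_iw_i$, with $w_i\in W_i$, and
let $S=\{i:w_i\ne0\}$. The image of $H_v$ in $Q$ stabilises $S$. Applying
\eqref{eq:split} along the chain $H\trianglerighteq B_0\trianglerighteq\dots
\trianglerighteq B_r$ gives
\begin{equation}\label{eq:chain}
 \kappa_H(v)\ \ge\ \kappa_Q(S)\prod_{i\in R}\kappa_{L_i}(w_i).
\end{equation}

\begin{lemma}\label{lem:full}
We have $R=\Omega$, and $W_i$ is an exceptional $L_i$-module for some $i$.
\end{lemma}

\begin{proof}
For $i\in R$, choose $w_i\ne0$ by applying Theorem~\ref{thm:orbit} to $L_i$ on
$W_i$. If $R\ne\Omega$, take $S\supseteq R$ as in
Proposition~\ref{prop:subset}(1). Let $w_i$ be any nonzero vector for
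$i\in S\setminus R$, and let $w_i=0$ for $i\notin S$. Then~\eqref{eq:chain}
gives $\kappa_H(v)\ge(3/2)^r\kappa_Q(S)\ge2$. Hence $R=\Omega$. If no $W_i$ is
exceptional, then~\eqref{eq:chain} with $S=\Omega$ gives
$\kappa_H(v)\ge2^d/k(Q)$. This is at least $2$, trivially for $d=2$ and by
Theorem~\ref{thm:KR} for $d\ge3$.
\end{proof}

\begin{proposition}\label{prop:imprimitive}
The situation of Lemma~\ref{lem:full} does not occur.
\end{proposition}

\begin{proof}
Fix $i$ with $W=W_i$ exceptional for $L=L_i$. Let $J$ be the group induced on
$W$ by its stabiliser in $H$. Then $J$ is irreducible, because $V$ is, and $L$
is subnormal in $J$. Let $N$ be the centraliser in $B$ of all the other
summands. Since $R=\Omega$, we have $N\ne1$. We may regard $N$ as a normal
subgroup of $J$ that is contained in $L$. Thus $W=[W,N]=[W,L]$, so $|W|=4$
or $16$.

If $|W|=4$, then $J=L=\GL(2,2)$. If $|W|=16$, then $O_3(L)$ is a Sylow
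$3$-subgroup of $\GL(4,2)$ that is subnormal in $J$. It is therefore normal in
$J$, so $J$ permutes its two irreducible summands, and
$J=L=\GL(2,2)\wr C_2$. In both cases $O_3(J)$ is the unique minimal normal
subgroup of $J$, and so lies in $N$.

Embed $H$ in $J\wr Q$, acting on $V=W^d$. Taking conjugates of $N$ shows that
$H$ contains $D=O_3(J)^d$. Choose $w\in W$ nonzero in each copy of $\F_2^2$,
and put $Y=J_w$. Then $J=O_3(J)\rtimes Y$, where $Y\cong C_2$ or $D_8$. For
$v=(w,\dots,w)$ we obtain
$$
 H=D\rtimes K,\qquad K=H_v=H\cap(Y\wr Q),\qquad
 \kappa_H(v)=\frac{|D|}{k(K)}.
$$

We bound $k(K)$ by distinguishing, as in~\cite{GM15}, whether $K$ contains the
whole base group. Put $y=k(Y)\in\{2,5\}$, and note that proper subgroups of $Y$
have at most $y-1$ classes. If $K\cap Y^d\ne Y^d$, then $K\cap Y^d$ has a
normal series whose $d$ factors embed in $Y$, at least one of them properly.
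By Lemma~\ref{lem:gallagher}(2),
\begin{equation}\label{eq:notfull}
 k(K)\le(y-1)\,y^{d-1}k(Q).
\end{equation}
Otherwise $K=Y\wr Q$. A nonidentity element of $Q$ fixes at most $y^{d-1}$ of
the $y^d$ characters in $\Irr(Y^d)$. Apply Lemma~\ref{lem:gallagher}(3), and
count the characters fixed by each commuting pair in $Q$. This gives
\begin{equation}\label{eq:isfull}
 k(K)\le\frac1{|Q|}\sum_{\theta\in\Irr(Y^d)}c(Q_\theta)
 \le\frac{y^d+(c(Q)-1)y^{d-1}}{|Q|}
 =y^{d-1}\Bigl(k(Q)+\frac{y-1}{|Q|}\Bigr).
\end{equation}

Suppose that $Y\cong D_8$, so that $|D|=9^d$. Both estimates give
$k(K)\le4\cdot5^{d-1}k(Q)$. This is $40$ for $d=2$, and by
Theorem~\ref{thm:KR} it is less than $4\cdot9^{d-1}$ for $d\ge3$. Hence
$\kappa_H(v)>2$, a contradiction.

Suppose that $Y\cong C_2$, so that $|D|=3^d$ and the bound
\eqref{eq:isfull} holds in either case. If $d=2$, then $K$ is a proper
subgroup of $D_8$, because $V$ is not exceptional, and so
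$\kappa_H(v)\ge9/4$. For $d=3,4,5,7$ we have $k(Q)\le3,5,5,7$ and
$|Q|\ge3,12,5,7$ respectively. Then~\eqref{eq:isfull} gives
$k(K)\le13,40,83,457$, and each of these is less than $3^d/2$. As $d$ is a
prime power, it follows that $d\ge8$.

For $d\ge8$ we change the vector. Every $L_j$ is $C_3$ or $S_3$, so
$\kappa_{L_j}$ is $1/3$ at the zero vector and at least $3/2$ at the others.
Let $v'$ have zero components exactly on the subset of size $2$ given by
Proposition~\ref{prop:subset}(2). A subset and its complement have the same
stabiliser, so~\eqref{eq:chain} gives
$$
 \kappa_H(v')\ge2\cdot\tfrac19\cdot(3/2)^{d-2}
 \ge2\cdot\tfrac{81}{64}>2.
$$
This is a contradiction.
\end{proof}

\section{Proof of the main theorems}\label{sec:end}

\begin{proof}[Proof of Theorems~\ref{thm:orbit} and~\ref{thm:main}]
In a minimal counterexample to Theorem~\ref{thm:orbit}, the module $V$ is
irreducible by Lemma~\ref{lem:irreducible}. Lemma~\ref{lem:structure} and
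Propositions~\ref{prop:metacyclic} and~\ref{prop:extraspecial} show that $V$
is not quasi-primitive. Lemma~\ref{lem:full} and
Proposition~\ref{prop:imprimitive} exclude the remaining possibility. So
Theorem~\ref{thm:orbit} holds, and Theorem~\ref{thm:main} follows by
Lemma~\ref{lem:reduction}.
\end{proof}

\end{document}
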